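\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\oo{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\title[The Gieseker-Petri locus in genus 18]
{A short proof that the Gieseker-Petri locus in genus 18
has a component of codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lelli-Chiesa's theorem that curves of genus $18$
with a $g^3_{16}$ yield a codimension $2$ component of the Gieseker-Petri
locus. All linear series on a suitable $K3$ section are handled at once, by
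reduction to a single multiplication map.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth irreducible complex projective curve of genus $g$. Each
linear series $(A,V)\in G^r_d(C)$ has a Petri map
$$\mu_{0,V}:V\otimes H^0(C,\omega_C\otimes A^\vee)\to H^0(C,\omega_C),$$
written $\mu_{0,A}$ when $V=H^0(C,A)$. The curves on which some Petri map has
a kernel form the Gieseker-Petri locus $GP_g\subset M_g$. Whenever
$\rho(g,r,d):=g-(r+1)(g-d+r)$ is negative, $GP_g$ contains the Brill-Noether
locus $M^r_{g,d}$ of curves carrying a $g^r_d$.

It had been conjectured that every component of $GP_g$ is a divisor. This is
true for $g\leq 13$ by work of Castorena \cite{Ca} and Lelli-Chiesa
\cite{LC1}, and divisorial components in arbitrary genus were found by Farkas
\cite{F2} and by Bruno and Sernesi \cite{BS}. Lelli-Chiesa \cite{LC2} then
refuted the conjecture by means of $M^3_{18,16}$. We reprove her theorem in
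the following form.

\begin{thm}\label{main}
There is a Zariski open set $U\subset M_{18}$ such that
$$GP_{18}\cap U=M^3_{18,16}\cap U,$$
and this locus is nonempty, irreducible and of codimension $2$. Its closure
is therefore an irreducible component of $GP_{18}$ of codimension $2$ in
$M_{18}$.
\end{thm}

One point of comparison must be made explicit. In \cite{LC2} the component is
said to be $M^3_{18,16}$ itself, a wording which takes the irreducibility of
$M^3_{18,16}$ for granted. Under that assumption Theorem \ref{main} gives
exactly the same statement. However, the argument of \cite{LC2} examines
curves on one $K3$ surface, as ours does, and says nothing about possible
components of $M^3_{18,16}$ that miss these curves. We do not exclude such
components either, and we know of no reference that does; see \cite{AHK,HT}
for the known irreducibility results. Everything that the argument of
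\cite{LC2} establishes about $GP_{18}$ is proved here unconditionally.

Theorem \ref{main} comes from the existence of a single curve.

\begin{thm}\label{explicit}
There is a smooth irreducible nondegenerate curve $C\subset\PP^3$ of genus
$18$ and degree $16$ with the following properties:
\begin{itemize}
\item[(i)] among all linear series of degree at most $17$ on $C$, complete or
not, only the $g^3_{16}$ of plane sections has a non-injective Petri map;
\item[(ii)] $H^1(C,N_{C/\PP^3})=0$.
\end{itemize}
\end{thm}

Part (i) contains \cite[Thm.~1.3]{LC2} and is the heart of the matter. Part
(ii) serves to show that only one component of $M^3_{18,16}$ passes through
$[C]$. It also gives the codimension, which may alternatively be quoted from
\cite{EH,St}.

We take $C$ on the quartic $K3$ surface chosen in \cite{LC2}, and we also use
Lazarsfeld-Mukai bundles. In \cite{LC2} the bundles of ranks $2$, $3$ and $4$
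are studied in turn, by listing their destabilizing subsheaves and counting
parameters in moduli spaces of sheaves, and non-complete series need a
further argument. Our proof uses neither stability nor moduli of sheaves, and
it does not distinguish ranks. One inequality shows that a non-simple
Lazarsfeld-Mukai bundle has an endomorphism of rank one. Such an endomorphism
produces an element in the kernel of the Petri map of $\oo_C(1)$, so this is
the only Petri map that has to be studied. Its kernel is a space of
$4\times5$ matrices, which we control by elementary means.

The way we decompose a non-simple bundle is due to Lazarsfeld
\cite[Lem.~1.3]{La}. Auel, Haburcak and Knutsen \cite{AHK} exploit the
uniqueness of an effective decomposition of $[C]$, together with numerical
bounds on the two pieces, to decide which series with $\rho<0$ exist on $C$.
Filtrations with simple factors of controlled rank are used by Shatova
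\cite{Sh} on Brill-Noether general $K3$ surfaces. The idea of intersecting a
Petri kernel with the cone of degenerate tensors occurs in
\cite[Prop.~2.2]{LC2}. Our contribution is the reduction to one
multiplication map (Proposition \ref{reduction}) and the analysis of that map
(Lemma \ref{three} and Proposition \ref{kernel}).

\section{Isolating a component of the Gieseker-Petri locus}\label{two}

Let $GP^r_{g,d}\subset M_g$ be the set of curves having a $g^r_d$ with
non-injective Petri map. The tangent space to $G^r_d(C)$ at $(A,V)$ has
dimension $\rho(g,r,d)+\dim\ker\mu_{0,V}$ \cite[Ch.~IV, Prop.~4.1]{ACGH}. In
a family of curves this dimension is upper semicontinuous on the relative
$G^r_d$, which is proper over the base \cite[Ch.~XXI]{ACG}. Hence
$GP^r_{g,d}$ is closed. Since $A$ and $\omega_C\otimes A^\vee$ have the same
Petri map,
\begin{equation}\label{union}
GP_{18}=\bigcup_{1\leq r\leq d\leq 17}GP^r_{18,d}.
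\end{equation}
In genus $18$ the Petri map of any $g^3_{16}$ has a source of dimension at
least $4\cdot 5>18$, so it is not injective. Thus
$GP^3_{18,16}=M^3_{18,16}$.

\begin{proof}[Proof that Theorem \ref{explicit} implies Theorem \ref{main}]
By (i), the only term of \eqref{union} containing $[C]$ is $M^3_{18,16}$, and
$C$ has a unique $g^3_{16}$.

By (ii), the Hilbert scheme of smooth irreducible nondegenerate space curves
is smooth at $C$, of dimension $\chi(N_{C/\PP^3})=4\cdot16=64$. Let
$\mathcal H$ be its unique component through $C$, and let
$Z\subset M^3_{18,16}$ be the closure of the image of $\mathcal H$. The
fibers of $\mathcal H\to Z$ are unions of $15$-dimensional
$\mathrm{PGL}_4$-orbits, and the fiber over $[C]$ is a single orbit. So
$\dim Z=49=\dim M_{18}-2$.

Suppose that $[C_n]\in M^3_{18,16}$ converge to $[C]$ in the classical
topology, and choose a $g^3_{16}$ on each $C_n$. By properness, a subsequence
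of these series converges to the unique $g^3_{16}$ of $C$. For large $n$ in
the subsequence, suitable bases then embed $C_n$ in $\PP^3$ as a curve close
to $C$, so that $[C_n]\in Z$. Hence $Z$ is the only component of
$M^3_{18,16}$ through $[C]$.

We obtain $U$ by removing from $M_{18}$ the terms of \eqref{union} with
$(r,d)\neq(3,16)$ and any components of $M^3_{18,16}$ other than $Z$.
\end{proof}

\section{Lazarsfeld-Mukai bundles and their endomorphisms}\label{bundles}

Let $C$ be a smooth irreducible curve of genus $g\geq2$ on a projective $K3$
surface $S$, and let $A$ be a globally generated line bundle of degree $d$ on
$C$. The Lazarsfeld-Mukai bundle $E=E_{C,A}$ is given by the mutually dual
exact sequences (see \cite[\S1]{La})
\begin{gather}
0\to E^\vee\to H^0(C,A)\otimes\oo_S\to A\to0,\label{LM1}\\
0\to H^0(C,A)^\vee\otimes\oo_S\to E\to\omega_C\otimes A^\vee\to0.\label{LM2}
\end{gather}
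It has $c_1(E)=[C]$ and $c_2(E)=d$, so $\ch_2(E)=g-1-d$. Recall that a sheaf
is simple if its only endomorphisms are scalars. We use the following
classical criterion.

\begin{thm}[Lazarsfeld \cite{La}, Pareschi \cite{P}]\label{LP}
Let $C$ be general in its linear system on $S$. Then $\mu_{0,A}$ is injective
for every globally generated line bundle $A$ on $C$ such that $E_{C,A}$ is
simple.
\end{thm}

Call a nonzero torsion free sheaf $G$ on $S$ \emph{positive} if its global
sections generate it at the generic point and $\Hom(G,\oo_S)=0$. By
\eqref{LM2} and \eqref{LM1}, the bundle $E_{C,A}$ is positive.

\begin{lem}[cf.\ {\cite[Lem.~1.3]{La}}]\label{split}
Let $G$ be a positive sheaf.
\begin{itemize}
\item[(i)] The class $c_1(G)$ is effective and nonzero.
\item[(ii)] If $G$ is not simple, there is an exact sequence
$0\to G_1\to G\to G_2\to0$ of positive sheaves with $\rk G_1\leq\rk G_2$ and
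$\Hom(G,G_1)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $n=\rk G$. A general choice of $n$ sections of $G$ gives a map of
vector bundles $\oo_S^n\to G^{\vee\vee}$ with nonzero determinant. This
determinant vanishes somewhere, as otherwise
$G\subset G^{\vee\vee}\simeq\oo_S^n$ would map nontrivially to $\oo_S$.

(ii) Factoring the minimal polynomial of a non-scalar endomorphism, we find
two nonzero endomorphisms with product zero. One of them, say $\varphi$,
satisfies $0<\rk\varphi\leq n/2$. Let $G_1$ be the saturation of $\im\varphi$
in $G$, and let $G_2=G/G_1$. The sheaves $\im\varphi$ and $G_2$ are nonzero
torsion free quotients of $G$, hence positive. Since $G_1/\im\varphi$ is
torsion, $G_1$ is positive too. Finally, $0\neq\varphi\in\Hom(G,G_1)$.
\end{proof}

\section{Petri maps in genus $18$}\label{four}

Every even lattice of signature $(1,1)$ is the Picard lattice of a projective
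$K3$ surface \cite[Cor.~2.9]{Mo}. We fix such a surface $S$ with
$$\Pic(S)=\Z H\oplus\Z D,\qquad H^2=4,\quad H\cdot D=12,\quad D^2=6.$$
After changing the sign of both generators if necessary, $H$ and $D$ lie in
the positive cone. Set $L=H+D$, so that $L^2=34$, $L\cdot H=16$ and
$L\cdot D=18$. Theorem \ref{explicit} is a consequence of the next statement,
whose proof occupies this section.

\begin{thm}\label{k3}
A general curve $C\in|L|$, embedded in $\PP^3$ by $H$, has the properties
listed in Theorem \ref{explicit}.
\end{thm}

\begin{lem}\label{lattice}
The classes $H$, $D$ and $L$ are very ample. All members of $|H|$ and $|D|$
are integral, and $L=H+D$ is the only way to write $L$ as a sum of two
nonzero effective classes.
\end{lem}

\begin{proof}
For $X=aH+bD\neq0$ we have $X^2=4(a+3b)^2-30b^2$. This is nonzero because
$30$ is not a square, and it differs from $\pm2$ because it is a square
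modulo $5$. An integral curve on $S$ has even square $\geq-2$, hence square
$\geq4$. It follows that every nonzero effective class has square $\geq4$,
and that every class in the positive cone is ample. By Saint-Donat \cite{SD},
an ample class on a $K3$ surface with no nonzero classes of square $0$ or
$\pm2$ is very ample.

Now let $X$ be nonzero and effective with $X\cdot L\leq17$. Then
$$120(a-b)^2=(X\cdot L)^2-34X^2\leq 17^2-34\cdot 4=153,$$
so $|a-b|\leq1$. As $0<X\cdot L=16(a-b)+34b\leq17$, this forces $X=H$. In any
decomposition of $L$ one of the two summands has $L$-degree at most $17$, and
so equals $H$. Moreover, every curve on $S$ has $L$-degree at least $16$, so
effective divisors of $L$-degree $16$ or $18$ are integral.
\end{proof}

By Riemann-Roch and Kodaira vanishing, $h^0(H)=4$, $h^0(D)=5$ and
$h^0(L)=19$. Consider the multiplication map
$$m:T:=H^0(S,H)\otimes H^0(S,D)\longrightarrow H^0(S,L).$$
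We view the elements of $T$ as $4\times5$ matrices.

\begin{lem}\label{three}
Every nonzero element of $\ker m$ has rank $4$.
\end{lem}

\begin{proof}
An element of rank $k$ gives a relation $x_1y_1+\dots+x_ky_k=0$ with
independent $x_i\in H^0(H)$ and independent $y_i\in H^0(D)$. By Lemma
\ref{lattice}, their divisors $X_i$ and $Y_i$ are $2k$ distinct integral
curves. Clearly $k\neq1$, and $k=2$ would give the impossible equality of
divisors $X_1+Y_1=X_2+Y_2$.

Suppose $k=3$. For $p\in X_1\cap Y_2$, trivialize $H$ and $D$ near $p$ and
put $R=\oo_{S,p}/(x_1,y_2)$. In $R$ we have $x_3y_3=0$, so $x_3R$ is a
quotient of $R/y_3R$. Therefore
$$(X_1\cdot Y_2)_p=\dim R\leq\dim R/x_3R+\dim R/y_3R
\leq(X_1\cdot X_3)_p+(Y_2\cdot Y_3)_p.$$
Summing over $p$ gives $12=H\cdot D\leq H^2+D^2=10$, which is absurd.
\end{proof}

Let $C\in|L|$ be a smooth curve with equation $f\in H^0(L)$, and denote
restriction to $C$ by a subscript. Then $C$ has genus $18$, $\deg H_C=16$ and
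$\omega_C=H_C\otimes D_C$. Since $-H$ and $-D$ have no cohomology in degrees
$0$ and $1$, restriction identifies $H^0(S,H)$ with $H^0(H_C)$ and $H^0(S,D)$
with $H^0(D_C)$. The Petri map $\mu:=\mu_{0,H_C}$ is thus defined on $T$, and
$$\ker\mu=m^{-1}(\C f).$$

\begin{prop}\label{kernel}
For general $C\in|L|$ the following hold:
\begin{itemize}
\item[(i)] every nonzero element of $\ker\mu$ has rank $4$;
\item[(ii)] for every nonzero effective divisor $B$ on $C$, the map $\mu$ is
injective on $H^0(H_C(-B))\otimes H^0(D_C)$ and on
$H^0(H_C)\otimes H^0(D_C(-B))$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma\subset T$ be the cone of matrices of rank at most $3$; it has
codimension $2$, hence dimension $18$. For $p\in S$ let
$T_p=H^0(H)\otimes H^0(D\otimes I_p)$. Each $T_p$ has dimension $16$, so the
cone $\Theta=\bigcup_{p\in S}T_p$ has dimension at most $18$. As $h^0(L)=19$,
a general $f$ lies outside the cone $m(\Sigma\cup\Theta)$, and then
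\begin{equation}\label{general}
\ker\mu\cap(\Sigma\cup\Theta)\subset\ker m.
\end{equation}
Together with Lemma \ref{three}, this proves (i). It also proves the first
half of (ii), because $h^0(H_C(-B))\leq3$.

For the second half, it suffices to show that $\ker m\cap T_p\neq0$ for only
finitely many $p\in S$. Indeed, a general $C$ avoids these points, and then
\eqref{general} gives $\ker\mu\cap T_p=0$ for all $p\in C$.

Embed $S$ in $\PP^4$ by $D$. For a nonzero
$\tau=\sum_{i=1}^4x_i\otimes y_i$ in $\ker m$, the linear forms
$y_1,\dots,y_4$ are independent, so they have a single common zero
$v(\tau)\in\PP^4$. Its coordinates are the signed maximal minors of $\tau$,
and $\tau\in T_p$ if and only if $p=v(\tau)$. Since $\ker m\cap\Sigma=0$ and
$\Sigma$ has codimension $2$, we have $\dim\ker m\leq2$. The points $v(\tau)$
therefore form a single point or an irreducible curve of degree at most $4$.
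But every curve on $S\subset\PP^4$ has degree divisible by $6$, as
$D\cdot H=12$ and $D^2=6$. Hence only finitely many of the points $v(\tau)$
lie on $S$.
\end{proof}

We now show that $\mu$ governs all the other Petri maps.

\begin{prop}\label{reduction}
Let $C\in|L|$ be general, and let $A$ be a globally generated line bundle of
degree $d\leq17$ on $C$. If $E=E_{C,A}$ is not simple, then $A\simeq H_C$.
\end{prop}

\begin{proof}
Take a sequence $0\to E_1\to E\to E_2\to0$ as in Lemma \ref{split}(ii), with
ranks $n_1\leq n_2$. By Lemmas \ref{split}(i) and \ref{lattice}, we have
$\{c_1(E_1),c_1(E_2)\}=\{H,D\}$. Neither $H$ nor $D$ is a sum of two nonzero
effective classes, so both $E_i$ are simple, again by Lemma \ref{split}.
Riemann-Roch and Serre duality give
$$2n_i^2+2n_i\ch_2(E_i)-c_1(E_i)^2=\chi(E_i,E_i)
=2-\dim\Ext^1(E_i,E_i)\leq2,$$
that is,
$$\ch_2(E_i)\leq\frac{c_1(E_i)^2+2}{2n_i}-n_i.$$
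If $n_1\geq2$, adding these two inequalities yields the contradiction
$$0\leq17-d=\ch_2(E)\leq\Big(\frac64-2\Big)+\Big(\frac84-2\Big)<0.$$
So $n_1=1$. Being saturated in a vector bundle, $E_1$ is then a line bundle
$F\in\{H,D\}$. Let $F'=L-F$ be the other one.

Since $\Hom(F,\oo_S)=0$, sequence \eqref{LM2} shows that the composition
$F\to E\to\omega_C\otimes A^\vee$ is nonzero. Hence $A\simeq F'_C(-B)$ for
some divisor $B\geq0$ on $C$. On the other hand, twisting \eqref{LM1} by $F$
we get
$$0\neq\Hom(E,F)=
\ker\big(H^0(F'_C(-B))\otimes H^0(F_C)\to H^0(\omega_C(-B))\big).$$
Up to the order of the factors, the map on the right is a restriction of
$\mu$. Proposition \ref{kernel}(ii) forces $B=0$. Thus $A$ is $H_C$ or $D_C$,
and the latter has degree $18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
(i) Let $(A,V)$ be a linear series of degree at most $17$ on $C$, and let
$0\neq\tau\in\ker\mu_{0,V}$. Write $A=A_0(B)$, where $B$ is the base divisor
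of $|A|$. Through the inclusion
$$V\otimes H^0(\omega_C\otimes A^\vee)\subset
H^0(A_0)\otimes H^0(\omega_C\otimes A_0^\vee(-B)),$$
we may regard $\tau$ as an element of $\ker\mu_{0,A_0}$. By Theorem \ref{LP}
the bundle $E_{C,A_0}$ is not simple, so $A_0\simeq H_C$ by Proposition
\ref{reduction}. Thus $\tau$ is a nonzero element of $\ker\mu$ lying in
$V\otimes H^0(D_C(-B))$, where $V\subset H^0(H_C)$. Proposition \ref{kernel}
gives $B=0$ and $\dim V=4$. So $(A,V)$ is the series of plane sections.

(ii) This vanishing is known (cf.\ \cite{F1}); we include the standard
argument. In the sequence
$$0\to\omega_C\to N_{C/\PP^3}\to\oo_C(4H)\to0$$
we have $h^1(\omega_C)=1$, and $h^1(\oo_C(4H))=0$ because $64>2g-2$. It is
therefore enough to see that $H^0(N_{C/\PP^3})\to H^0(\oo_C(4H))$ is not
surjective. If it were, the curve $C$, and with it the line bundle $L$, would
extend to every first order deformation of the quartic $S\subset\PP^3$. Now a
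line bundle extends along $\xi\in H^1(T_S)$ exactly when its first Chern
class is orthogonal to $\xi$ under the perfect pairing
$H^1(T_S)\times H^1(\Omega^1_S)\to H^2(\oo_S)$, and the deformations of $S$
in $\PP^3$ fill the hyperplane $c_1(H)^\perp$, of dimension $34-15=19$. So
$c_1(L)$ would be proportional to $c_1(H)$, which is false.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths,
\emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268,
Springer, 2011.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267,
Springer, 1985.

\bibitem[AHK]{AHK} A.~Auel, R.~Haburcak, A.~L.~Knutsen,
\emph{Distinguishing Brill-Noether loci}, arXiv:2406.19993.

\bibitem[BS]{BS} A.~Bruno, E.~Sernesi, \emph{A note on the Petri loci},
Manuscripta Math. 136 (2011), 439--443.

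\bibitem[Ca]{Ca} A.~Castorena, \emph{Remarks on the Gieseker-Petri divisor in
genus eight}, Rend. Circ. Mat. Palermo (2) 59 (2010), 143--150.

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{Irreducibility of some
families of linear series with Brill-Noether number $-1$}, Ann. Sci. \'Ecole
Norm. Sup. (4) 22 (1989), 33--53.

\bibitem[F1]{F1} G.~Farkas, \emph{Brill-Noether loci and the gonality
stratification of $\mathcal M_g$}, J. Reine Angew. Math. 539 (2001),
185--200.

\bibitem[F2]{F2} G.~Farkas, \emph{Rational maps between moduli spaces of
curves and Gieseker-Petri divisors}, J. Algebraic Geom. 19 (2010), 243--284.

\bibitem[HT]{HT} R.~Haburcak, M.~Teixidor i Bigas, \emph{Some reducible and
irreducible Brill-Noether loci}, arXiv:2503.16255.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Brill-Noether-Petri without
degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[LC1]{LC1} M.~Lelli-Chiesa, \emph{The Gieseker-Petri divisor in $M_g$
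for $g\leq13$}, Geom. Dedicata 158 (2012), 149--165.

\bibitem[LC2]{LC2} M.~Lelli-Chiesa, \emph{A codimension 2 component of the
Gieseker-Petri locus}, J. Algebraic Geom. 31 (2022), 751--771. Numbering as
in arXiv:2002.10550.

\bibitem[Mo]{Mo} D.~R.~Morrison, \emph{On $K3$ surfaces with large Picard
number}, Invent. Math. 75 (1984), 105--121.

\bibitem[P]{P} G.~Pareschi, \emph{A proof of Lazarsfeld's theorem on curves
on $K3$ surfaces}, J. Algebraic Geom. 4 (1995), 195--200.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces},
Amer. J. Math. 96 (1974), 602--639.

\bibitem[Sh]{Sh} I.~Shatova, \emph{Brill-Noether generality of curves and
$K3$ surfaces}, arXiv:2601.14709.

\bibitem[St]{St} F.~Steffen, \emph{A generalized principal ideal theorem with
an application to Brill-Noether theory}, Invent. Math. 132 (1998), 73--89.

\end{thebibliography}

\end{document}
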